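\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fx}{\mathfrak x}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The core of a family of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A joint reduction of $\m$-primary ideals $I_1,\ldots,I_d$ is a system of parameters with one element from each ideal. D.~Rees and J.~Sally proved that in a regular local ring every joint reduction generates an ideal containing the integral closure of $I_1\cdots I_d$. The intersection of all these ideals, the core of the family, has been computed only when the $I_i$ coincide.

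We determine it for every family in a Cohen--Macaulay local ring with infinite residue field, starting from a single joint reduction. In residue characteristic zero it is $(x_1^{n+1},\ldots,x_d^{n+1}):(I_1\cdots I_d)^n$ for $n\gg0$. We also sharpen the theorem of Rees and Sally, and we show that the sharper form is optimal for integrally closed ideals in dimension two and characteristic zero. The proofs rest on a power series expansion along pencils of joint reductions and on adjunction for general curves.
\end{abstract}

\section{Introduction}

Many properties of an $\m$-primary ideal $I$ of a $d$-dimensional local ring $(R,\m)$ can be read from a parameter ideal inside it, namely a minimal reduction. The most familiar example is the multiplicity. For $d$ ideals $I_1,\ldots,I_d$, D.~Rees \cite{R84} found the corresponding notion. Elements $x_i\in I_i$ form a {\it joint reduction} if $\sum_i x_i\prod_{j\ne i}I_j$ is a reduction of $I_1\cdots I_d$, and the ideal they generate then computes the mixed multiplicity of the family.

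There are in general infinitely many joint reductions, and one would like to know what they have in common. We write
\[
\core(I_1,\ldots,I_d)=\bigcap\,(x_1,\ldots,x_d),
\]
where the intersection is taken over all joint reductions. The first result on this ideal is the mixed Brian\c{c}on--Skoda theorem of D.~Rees and J.~Sally \cite{RS}: if $R$ is regular, then $\overline{I_1\cdots I_d}\subset\core(I_1,\ldots,I_d)$. I.~Swanson \cite{Sw} later extended it by means of tight closure. These results give lower bounds and leave open what the intersection actually is.

When $I_1=\cdots=I_d=I$, the intersection is the usual core of $I$, which is well understood. C.~Huneke and I.~Swanson \cite{HS} proved that $\core(I)=I\adj(I)=\adj(I^2)$ for integrally closed ideals of a two-dimensional regular local ring, where $\adj$ denotes the adjoint of J.~Lipman \cite{L94}. A.~Corso, C.~Polini and B.~Ulrich \cite{CPU} showed that general reductions suffice to compute the core. In residue characteristic zero, the formula $\core(I)=J^{n+1}:I^n$, for a minimal reduction $J$ and $n\gg0$, is due to E.~Hyry and K.~Smith \cite{HyS}, C.~Polini and B.~Ulrich \cite{PU}, and C.~Huneke and N.V.~Trung \cite{HT}, in varying generality. For positive characteristic see \cite{FPU}.

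To our knowledge no formula has been available for distinct ideals. One difficulty is that a joint reduction need not generate a reduction of any of the ideals involved, so it does not provide a finite extension of Rees algebras. Another is that the obvious guess, $\adj(I_1\cdots I_d)$, is wrong already in dimension two (Example~\ref{ex}).

Let $R$ be Cohen--Macaulay with infinite residue field $k$, and write $\fa=I_1\cdots I_d$. We prove the following.

\begin{description}
\item[(1)] The core of the family can be computed from any one joint reduction $x_1,\ldots,x_d$, in every characteristic. If $\operatorname{char}k=0$, then
\[
\core(I_1,\ldots,I_d)=(x_1^{n+1},\ldots,x_d^{n+1}):\fa^n
\]
for all $n$ beyond an explicit bound (Theorem~\ref{formula} and Proposition~\ref{bound}).

\item[(2)] If $R$ is excellent and regular, the core contains $d$ ideals $\fb_1,\ldots,\fb_d$. Each of them contains $\adj(\fa)$ and is defined by some of the Rees valuations of $\fa$ (Theorem~\ref{BS}). If $\operatorname{char}k=0$ and one ideal of the family is dominant in a suitable sense, the core is one of the $\fb_i$ (Theorem~\ref{dominant}).

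\item[(3)] If $R$ is excellent and regular of dimension two, $\operatorname{char}k=0$, and $I,J$ are integrally closed, then
\[
\core(I,J)=I\adj_I(J)+J\adj_J(I)=\fb_1+\fb_2
\]
(Theorem~\ref{two}). Here $\adj_I(J)$ is defined like $\adj(J)$, except that one uses exactly the Rees valuations of $I$.
\end{description}

The main technical step is Proposition~\ref{pencil}, which studies the joint reductions $x_i-c_iy_i$ as the constants $c_i$ vary. We pass between general constants and indeterminates by comparing lengths, as in \cite[4.4, 4.5 and 4.7]{CPU}, and between indeterminates and special constants by an argument of Rees and Sally \cite[2.6]{RS}. We then expand in the indeterminates. This is an algebraic form of the geometric series for a perturbed residue that goes back to A.~Weil \cite{W}. It gives (1), which in turn reduces (2) and (3) to computing conductors of curves.

The description by valuations is not complete in higher dimension: the equality $\core=\sum\fb_i$ fails for $d=3$ (Example~\ref{ex}). We leave two questions open.
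\begin{description}
\item[(i)] Does (3) hold in positive characteristic, as it does for $I=J$ by \cite{HS}?
\item[(ii)] Which ideals, besides the $\fb_i$, are needed to describe the core by valuations when $d\ge3$?
\end{description}

\section{Definitions and preliminaries}

Throughout, $(R,\m)$ is a Cohen--Macaulay local ring of dimension $d\ge1$ with infinite residue field $k$, and $\lambda$ denotes length. We fix a family $\bI=(I_1,\ldots,I_d)$ of $\m$-primary ideals and put $\fa=I_1\cdots I_d$. A tuple $x\in I_1\times\cdots\times I_d$ is a joint reduction of $\bI$ if and only if
\begin{equation}\label{jr}
\fa^{r+1}=\sum_{i=1}^d x_i\,\fa^r\prod_{j\ne i}I_j
\end{equation}
for some $r\ge0$. In that case $\fa^{r+1}\subset(x)$, so $x$ is a system of parameters and hence a regular sequence.

By Nakayama's Lemma, \eqref{jr} asserts the surjectivity of a map of $k$-vector spaces that depends linearly on the class of $x$ in
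\[
V=I_1/\m I_1\times\cdots\times I_d/\m I_d.
\]
For each $r$ this is an open condition on $V$. Joint reductions exist \cite{R84}, so their classes form a dense open subset of $V$. A statement holds for {\it general} $x$ if it holds whenever the class of $x$ lies in some dense open subset of $V$.

For $a\in\mathbb N_0^d$ and $x,y\in I_1\times\cdots\times I_d$ we use the abbreviations
\[
y^a=y_1^{a_1}\cdots y_d^{a_d},\qquad \bI^a=I_1^{a_1}\cdots I_d^{a_d},\qquad
\fx_a=(x_1^{a_1+1},\ldots,x_d^{a_d+1}).
\]
We need two standard facts.

\begin{lemma}\label{colon}
Let $f_1g_1,\ldots,f_dg_d$ be a system of parameters of a Cohen--Macaulay local ring, with all $f_i$ in the maximal ideal. Then
\[
(f_1g_1,\ldots,f_dg_d):g_1\cdots g_d=(f_1,\ldots,f_d).
\]
\end{lemma}

\begin{proof}
For each $i$, the elements $f_1,\ldots,f_{i-1},f_ig_i,\ldots,f_dg_d$ form a system of parameters. Hence $g_i$ is a non zerodivisor modulo the $d-1$ elements other than $f_ig_i$, and taking the colon by $g_i$ replaces $f_ig_i$ by $f_i$.
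\end{proof}

\begin{lemma}\label{length}
Let $T=R[t_1,\ldots,t_d]$, and let $E$ be a finitely generated $T$-module annihilated by a power of $\m$. There is a dense open subset $W\subset k^d$ such that
\[
\lambda(E/(t-c)E)=\lambda(E_{\m T})
\]
for every $c\in R^d$ whose residue $\bar c$ lies in $W$.
\end{lemma}

\begin{proof}
Each $E_j=\m^jE/\m^{j+1}E$ is a finitely generated $k[t]$-module. Choose $W$ so that all $E_j$ are free locally at the points of $W$. For $\bar c\in W$, the higher Koszul homology of $t-c$ on $E_j$ vanishes, and $\lambda(E_j/(t-c)E_j)$ is the rank of $E_j$. Now add over $j$.
\end{proof}

\section{Genericity and the colon formula}

Fix a joint reduction $x$ and an arbitrary $y\in I_1\times\cdots\times I_d$. In $T=R[t_1,\ldots,t_d]$ set $\xi_i=x_i-t_iy_i$. For $c\in R^d$, let $x_c$ be the tuple with entries $x_i-c_iy_i$, and let $M_c=(\m,t-c)\subset T$. The residues $\bar c$ for which $x_c$ is a joint reduction form an open subset $U\subset k^d$ containing $0$.

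\begin{proposition}\label{pencil}
If $\bar c\in U$, then $(\xi)T_{M_c}$ is an $\m T_{M_c}$-primary complete intersection. Moreover, the following are equivalent for $w\in R$:
\begin{description}
\item[(a)] $w\in(x_c)$ whenever $\bar c\in U$;
\item[(b)] $w\in(x_c)$ whenever $\bar c$ lies in some dense open subset of $k^d$;
\item[(c)] $w\in(\xi)T_{\m T}$;
\item[(d)] $wy^a\in\fx_a$ for every $a\in\mathbb N_0^d$.
\end{description}
\end{proposition}

\begin{proof}
Let $\bar c\in U$. Since $x_i-c_iy_i=\xi_i+(t_i-c_i)y_i$, equation \eqref{jr} for $x_c$ gives
\[
\fa^{r+1}T\subset\sum_i\xi_i\,\fa^r\prod_{j\ne i}I_jT+(t-c)\fa^{r+1}T .
\]
By Nakayama's Lemma, $\fa^{r+1}\subset(\xi)T_{M_c}$. Thus the $d$-generated ideal $(\xi)T_{M_c}$ has radical $\m T_{M_c}$, a prime of height $d$. As $T_{M_c}$ is Cohen--Macaulay, this ideal is a complete intersection and is primary.

It follows that (c) is equivalent to $w\in(\xi)T_{M_c}$, for any $c$ with $\bar c\in U$. Reducing modulo $t-c$, we see that (c) implies (a). Clearly (a) implies (b).

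Suppose that (c) fails. Choose $N$ with $\m^N\subset(\xi)T_{\m T}$, and put $E=T/(\xi,\m^N)$ and $E'=E/wE$. Then $\lambda(E'_{\m T})<\lambda(E_{\m T})$. By Lemma~\ref{length},
\[
\lambda(R/(x_c,\m^N,w))<\lambda(R/(x_c,\m^N))
\]
for all $\bar c$ in a dense open set. For these $c$ we have $w\notin(x_c)$, so (b) fails.

It remains to compare (c) and (d). The ring
\[
R_n=T/(t_1^{n+1},\ldots,t_d^{n+1})
\]
is local and Cohen--Macaulay of dimension $d$. By Krull's Intersection Theorem in $T_{M_0}$, condition (c) holds if and only if $w\in(\xi)R_n$ for all $n$. Put $g_i=\sum_{j=0}^n x_i^{n-j}y_i^jt_i^j$. Then $\xi_ig_i=x_i^{n+1}$ in $R_n$. By Lemma~\ref{colon}, $w\in(\xi)R_n$ if and only if
\[
wg_1\cdots g_d\in(x_1^{n+1},\ldots,x_d^{n+1})R_n .
\]
The coefficient of $t^a$ on the left is $wy^a\prod_i x_i^{n-a_i}$. Comparing coefficients and using Lemma~\ref{colon} in $R$, we obtain
\begin{equation}\label{trunc}
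w\in(\xi)R_n\iff wy^a\in\fx_a\ \text{ whenever } a_1,\ldots,a_d\le n .
\end{equation}
This completes the proof.
\end{proof}

\begin{corollary}\label{general}
If $w\in(x)$ for general $x$, then $w\in\core(\bI)$. In particular, if \eqref{jr} holds for one joint reduction, then $\fa^{r+1}\subset\core(\bI)$, and the core is $\m$-primary.
\end{corollary}

\begin{proof}
Let $V'\subset V$ be a dense open set of classes of joint reductions whose ideals contain $w$. Choose $x$ with class in $V'$. Let $x'$ be any joint reduction, and put $y=x-x'$. The residues $\bar c$ for which the class of $x_c$ lies in $V'$ form an open set containing $0$. Hence Proposition~\ref{pencil}.b holds, and Proposition~\ref{pencil}.a with $c=(1,\ldots,1)$ gives $w\in(x')$. The second assertion follows because \eqref{jr} is an open condition for fixed $r$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{formula}
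Let $R$ be a Cohen--Macaulay local ring with infinite residue field $k$, and let $x$ be a joint reduction of the family $\bI$ of $\m$-primary ideals.
\begin{description}
\item[(a)] One has
\[
\core(\bI)=\bigcap_{y\in I_1\times\cdots\times I_d}\ \bigcap_{a\in\mathbb N_0^d}(\fx_a:y^a).
\]
\item[(b)] If $\operatorname{char}k=0$, then for all $n\gg0$,
\[
\core(\bI)=\bigcap_{a\in\mathbb N_0^d}(\fx_a:\bI^a)=(x_1^{n+1},\ldots,x_d^{n+1}):\fa^n .
\]
\end{description}
\end{theorem}

\begin{proof}
(a) Every joint reduction has the form $x_c$ for some $y$ and $c=(1,\ldots,1)$. Hence $w\in\core(\bI)$ if and only if Proposition~\ref{pencil}.a holds for every $y$. Now use the equivalence with Proposition~\ref{pencil}.d.

(b) Since $\mathbb Q\subset R$, the ideal $I_i^{a_i}$ is generated by the $a_i$-th powers of the elements of $I_i$. Thus the elements $y^a$ generate $\bI^a$, and the first equality follows from (a).

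Let $a'$ be obtained from $a$ by increasing $a_i$ by one. If $w\bI^{a'}\subset\fx_{a'}$, then $x_iw\bI^a\subset\fx_{a'}$, and so $w\bI^a\subset\fx_a$ by Lemma~\ref{colon}. Therefore the ideals $\fx_a:\bI^a$ decrease as $a$ increases. They all contain the $\m$-primary ideal $\core(\bI)$, so they stabilize along $a=(n,\ldots,n)$.
\end{proof}

\begin{remark}
Suppose that all $I_i$ are equal to $I$, and let $J=(x)$. Then $J^{n+1}$ is the intersection of the ideals $\fx_a$ with $a_1+\cdots+a_d=n$. So Theorem~\ref{formula}.b becomes $\core(I)=\bigcap_n(J^{n+1}:I^n)$, which is the $\m$-primary case of \cite{HT,HyS,PU}. The assumption on the characteristic cannot be dropped even in this case \cite{FPU,PU}.
\end{remark}

\section{Valuations and the Brian\c{c}on--Skoda theorem}

In this section and the next, $R$ is an excellent regular local ring of dimension $d\ge2$. For a divisorial valuation $v$ centered at $\m$, let $\kappa_v$ be the value of the Jacobian ideal of its valuation ring over $R$. The adjoint of $\fa$ is
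\[
\adj(\fa)=\{w\in R\mid v(w)\ge v(\fa)-\kappa_v\ \text{ for all such } v\}.
\]
It contains $\overline{\fa}$. If $Y$ is a normal scheme, projective and birational over $\Spec R$ and isomorphic to it off the closed fiber, we regard its canonical sheaf $\omega_Y$ as a subsheaf of the function field that equals $\cO_Y$ off the closed fiber. It is then the reflexive sheaf $\cO_Y(\sum\kappa_vE_v)$, where $E_v$ runs over the exceptional prime divisors. For these facts see \cite{L94,LS}.

Now let $Y$ be the normalized blowup of $\fa$. The components $E_v$ of its closed fiber have dimension $d-1$ and correspond to the Rees valuations $v$ of $\fa$. The sheaves $L_i=I_i\cO_Y$ are invertible, and $I_i$ generates $L_i$. By \eqref{jr}, the elements of a joint reduction have no common zero when viewed as sections of $L_1,\ldots,L_d$. We define
\begin{align*}
\cV_i&=\{v\mid (L_1\cdots L_{i-1}L_{i+1}\cdots L_d\cdot E_v)>0\},\\
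\fb_i&=\{w\in R\mid v(w)\ge v(\fa)-\kappa_v\ \text{ for all } v\in\cV_i\}.
\end{align*}
Clearly $\adj(\fa)\subset\fb_i$.

\begin{lemma}\label{curve}
Let $Z$ be a closed subset of the closed fiber of $Y$ with $\dim Z\le d-2$. For general $x$, put $A=R/(x_1,\ldots,x_{d-1})$, and let $C\subset Y$ be the zero scheme of the sections $x_1,\ldots,x_{d-1}$ of $L_1,\ldots,L_{d-1}$.
\begin{description}
\item[(a)] The scheme $C$ lies in the regular locus of $Y$ and avoids $Z$. It meets $E_v$ if and only if $v\in\cV_d$, and each of its closed points lies on exactly one $E_v$.
\item[(b)] One has $C=\Spec B$, where $B$ is a finite extension of $A$ inside the total ring of fractions of $A$. In that ring,
\[
x_d\,(A:B)=(\fa\,\omega_Y)|_C .
\]
\end{description}
\end{lemma}

\begin{proof}
(a) Enlarge $Z$ so that it contains the singular locus of $Y$ and the pairwise intersections of the $E_v$. It still has dimension at most $d-2$. The $L_i$ are generated by the elements of $I_i$, so $d-1$ general sections have no common zero on $Z$ and only finitely many on each $E_v$. These zeros, counted with multiplicity, give the intersection number $(L_1\cdots L_{d-1}\cdot E_v)$.

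(b) The scheme $C$ is proper over $A$ and has finite closed fiber, so it is finite over $A$. It agrees with $\Spec A$ off the closed fiber. It is one-dimensional and is locally defined by $d-1$ equations in a regular scheme of dimension $d$, hence it is Cohen--Macaulay. This proves the first assertion.

The normal bundle of $C$ in $Y$ is the restriction of $\bigoplus_{i<d}x_i^{-1}I_i\cO_Y$. The normal bundle of $\Spec A$ in $\Spec R$ is the restriction of $\bigoplus_{i<d}x_i^{-1}R$. We use the latter to identify $\omega_A$ with $A$. Adjunction \cite[III.7]{Ha} then identifies $\omega_B$ with the fractional ideal $(I_1\cdots I_{d-1}\omega_Y)|_C$. On the other hand, duality for the finite map $A\to B$ identifies $\omega_B$ with $A:B$. The two identifications agree off the closed point, where $C=\Spec A$. Hence
\[
A:B=(I_1\cdots I_{d-1}\,\omega_Y)|_C .
\]
Finally, $x$ is a joint reduction, so $x_d$ generates $L_d$ at every point of $C$. Multiplying by $x_d$ gives the assertion.
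\end{proof}

The next result improves the containment $\overline\fa\subset\core(\bI)$ of \cite{RS} in two ways. It includes the terms $\kappa_v$, as Lipman's Brian\c{c}on--Skoda theorem does \cite{L94}, and it discards all valuations outside a single $\cV_i$.

\begin{theorem}\label{BS}
Let $R$ be an excellent regular local ring of dimension $d\ge2$ with infinite residue field. Then $\fb_1+\cdots+\fb_d\subset\core(\bI)$.
\end{theorem}

\begin{proof}
By symmetry we may take $w\in\fb_d$. Let $x$ be general. By Lemma~\ref{curve}.a, the only exceptional divisors that meet $C$ are the $E_v$ with $v\in\cV_d$. Thus $w$ is a section of $\fa\,\omega_Y$ in a neighborhood of $C$. By Lemma~\ref{curve}.b, its image in $A$ lies in $x_d(A:B)\subset x_dA$. Hence $w\in(x)$, and Corollary~\ref{general} applies.
\end{proof}

Theorem~\ref{formula} provides a converse when one ideal of the family is dominant.

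\begin{theorem}\label{dominant}
In the setting of Theorem~\ref{BS}, let $\operatorname{char}k=0$. Assume that the blowup of $I_d$ is normal and that every $v\in\cV_d$ is a Rees valuation of $I_d$. Then $\core(\bI)=\fb_d$.
\end{theorem}

\begin{proof}
Let $0\ne w\in\core(\bI)$, and let $Y_d$ be the blowup of $I_d$. By our assumptions, $Y\to Y_d$ is an isomorphism at the generic point of $E_v$ for every $v\in\cV_d$. Choose $Z$ to contain the points of these divisors at which the map is not a local isomorphism. Let $Z$ also contain the intersection of the closed fiber with the strict transform of the divisor of $w$. We may still assume $\dim Z\le d-2$.

Take $x$ general as in Lemma~\ref{curve}. Then $C$ embeds as a closed subscheme of $Y_d$, and it lies in the chart $\Spec R[I_d/x_d]$. Therefore $B=A[I_d/x_d]$.

Theorem~\ref{formula}.b with $a=(0,\ldots,0,n)$ gives $wI_d^nA\subset x_d^{n+1}A$ for all $n$. Hence
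\[
w\in x_d(A:B)=(\fa\,\omega_Y)|_C.
\]
Let $v\in\cV_d$, choose $q\in C\cap E_v$, and let $\pi$ be a local equation of $E_v$ at $q$. In $\cO_{Y,q}$ the element $w$ is a unit multiple of $\pi^{v(w)}$, and $\fa\,\omega_Y$ is generated at $q$ by $\pi^{v(\fa)-\kappa_v}$. The image of $\pi$ in $B_q$ is a non zerodivisor and a non unit. It follows that $v(w)\ge v(\fa)-\kappa_v$. Thus $w\in\fb_d$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{BS}, let $\operatorname{char}k=0$, and assume that $I_1,\ldots,I_d$ have the same normal blowup $Y$. Then $\core(\bI)=\Gamma(Y,\fa\,\omega_Y)$. If $Y$ has rational singularities, then $\core(\bI)=\adj(\fa)$.
\end{corollary}

\begin{proof}
All $L_i$ are ample, so $\cV_d$ consists of all Rees valuations of $I_d$, and $\fb_d=\Gamma(Y,\fa\,\omega_Y)$. The last assertion follows from \cite[1.3.1]{L94}.
\end{proof}

For equal ideals, descriptions of this kind are due to Hyry and Smith \cite{HyS}.

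\section{Dimension two}

Let $d=2$, and let $I,J$ be integrally closed $\m$-primary ideals. We write $x,y$ for a joint reduction, with $x\in I$ and $y\in J$. The {\it adjoint of $J$ along $I$} is the ideal
\[
\adj_I(J)=\{w\in R\mid v(w)\ge v(J)-\kappa_v\ \text{ for every Rees valuation $v$ of $I$}\}.
\]
The set $\cV_2$ consists of the Rees valuations of $I$, and $\cV_1$ of those of $J$. Hence
\begin{equation}\label{incl}
I\adj_I(J)\subset\fb_2\qquad\text{and}\qquad J\adj_J(I)\subset\fb_1 .
\end{equation}

We use two classical facts. Products of integrally closed $R$-ideals are integrally closed, by Zariski's theorem. Also, every normal scheme $X$ that is projective and birational over $\Spec R$ has rational singularities and satisfies $H^1(X,\cO_X)=0$ \cite[1.2]{L69}. Since $X$ is Cohen--Macaulay, duality then gives $H^1(X,\omega_X)=0$.

\begin{lemma}\label{conductor}
Let $x,y$ be any joint reduction of $I,J$, and put $A=R/(y)$ and $B=A[I/x]$. Then $\adj_I(J)$ is the preimage in $R$ of the conductor $A:B$.
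\end{lemma}

\begin{proof}
Let $v$ be a Rees valuation of $I$. We first show that $v(y)=v(J)$. Otherwise the section $y$ of $L_2$ vanishes on all of $E_v\subset Y$. The section $x$ of $L_1$ then has no zero on $E_v$, contrary to $(L_1\cdot E_v)>0$. In particular, $y\in\adj_I(J)$.

Let $X$ be the blowup of $I$, which is normal, and let $C\subset X$ be the strict transform of $\Spec A$. Reducing \eqref{jr} modulo $y$ shows that $xA$ is a reduction of $IA$. Thus $C=\Spec B$, and $B$ is finite over $A$. The ideal sheaf of $C$ is the divisorial sheaf
\[
\mathcal I=y\,\cO_X\Bigl(\sum_v v(y)E_v\Bigr),
\]
where $v$ runs over the Rees valuations of $I$. Dualizing $0\to\mathcal I\to\cO_X\to\cO_C\to0$ into $\omega_X$ yields
\[
0\longrightarrow\omega_X\longrightarrow
y^{-1}\cO_X\Bigl(\sum_v(\kappa_v-v(y))E_v\Bigr)\longrightarrow\omega_C\longrightarrow0 .
\]
Off the closed fiber, the second map sends $w/y$ to the class of $w$ modulo $y$. The module of global sections of the middle term is $y^{-1}\adj_I(J)$, and that of $\omega_C$ is $A:B$. As $H^1(X,\omega_X)=0$, the ideal $\adj_I(J)$ maps onto $A:B$.
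\end{proof}

\begin{theorem}\label{two}
Let $R$ be an excellent two-dimensional regular local ring of residue characteristic zero. Let $I,J$ be integrally closed $\m$-primary ideals with joint reduction $x,y$. Then
\[
\core(I,J)=x\adj_I(J)+y\adj_J(I)=I\adj_I(J)+J\adj_J(I)=\fb_1+\fb_2 .
\]
\end{theorem}

\begin{proof}
On $Y$ the Koszul complex
\[
0\to\cO_Y\to L_1\oplus L_2\to L_1L_2\to0
\]
of $x,y$ is exact. Taking global sections gives $IJ=xJ+yI$, an equality of Rees and Verma \cite{R81,V}. By induction on $a+b$,
\[
I^aJ^b=x^aJ^b+y^bI^a\qquad\text{for all } a,b\ge0.
\]
Hence, by Lemma~\ref{colon}, the containment $wI^aJ^b\subset(x^{a+1},y^{b+1})$ is equivalent to the two containments
\[
wI^a\subset(x^{a+1},y)\qquad\text{and}\qquad wJ^b\subset(x,y^{b+1}).
\]
By Theorem~\ref{formula}.b, the core consists of the elements $w$ that satisfy these for all $a$ and $b$.

Such an element has the form $w=x\alpha+y\beta$. The first family of containments says that $\alpha I^a\subset(x^a,y)$ for all $a$. This means that the image of $\alpha$ lies in $A:B$, so it is equivalent to $\alpha\in\adj_I(J)$ by Lemma~\ref{conductor}. In the same way, the second family is equivalent to $\beta\in\adj_J(I)$. This proves the first equality. The others follow from \eqref{incl} and Theorem~\ref{BS}, which give
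\[
\core(I,J)\subset I\adj_I(J)+J\adj_J(I)\subset\fb_1+\fb_2\subset\core(I,J).\qedhere
\]
\end{proof}

For $I=J$ one has $\adj_I(I)=\adj(I)$ by \cite[1.3.1]{L94}, and we recover the formula of \cite{HS} in characteristic zero. The theorem also tells exactly when the adjoint of the product is the core.

\begin{corollary}
In the setting of Theorem~\ref{two}, $\core(I,J)=\adj(IJ)$ if and only if $\fb_1=\fb_2$. This holds, for instance, if $I$ and $J$ have the same Rees valuations.
\end{corollary}

\begin{proof}
Since $Y$ has rational singularities, $\adj(IJ)=\Gamma(Y,IJ\omega_Y)=\fb_1\cap\fb_2$, whereas $\core(I,J)=\fb_1+\fb_2$.
\end{proof}

\begin{example}\label{ex}
Let $R=k[[z_1,\ldots,z_d]]$, where $\operatorname{char}k=0$ and $d$ is $2$ or $3$. Consider the integrally closed ideals $I_i=((z_i)+\m^3)^2$, and put $\fq=(z_1^2,\ldots,z_d^2)$. We have $I_i\subset(z_i^2)+\m^4$ and $\m^4\subset\m\fq$. Hence a general joint reduction generates $\fq$, and Corollary~\ref{general} gives
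\[
\core(\bI)=\fq .
\]
This ideal is not integrally closed, so it is not an adjoint.

For $d=2$, the Rees valuation of $I_1$ is monomial with weights $(3,1)$. It has $\kappa_v=3$ and $v(\fa)=8$. Therefore
\[
\fb_2=(z_1^2,\,z_1z_2^2,\,z_2^5),\qquad \fb_1=(z_1^5,\,z_1^2z_2,\,z_2^2).
\]
Their sum is $\fq$, as Theorem~\ref{two} predicts. Their intersection $\adj(\fa)$ lies in $\m^3$.

For $d=3$, let $v_i$ be the monomial valuation with $v_i(z_i)=1$ and $v_i(z_j)=3$ for $j\ne i$. For $j\ne i$, the function $z_j/z_i^3$ is a ratio of two sections of $L_j$. The residues of these two functions are algebraically independent over $k$, so $v_i\in\cV_i$. Since $v_i(\fa)=14$ and $\kappa_{v_i}=6$, the ideal $\fb_i$ is contained in the monomial ideal $\{w\mid v_i(w)\ge8\}$. None of these three monomial ideals contains $z_1^2$, and hence neither does their sum. Thus $\fb_1+\fb_2+\fb_3\subsetneq\core(\bI)$.
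\end{example}

\section{Computational remarks}

We return to a Cohen--Macaulay ring $R$. The exponent in Theorem~\ref{formula}.b can be bounded in advance, so that the core is obtained from a single colon computation.

\begin{proposition}\label{bound}
Assume $\operatorname{char}k=0$. Let $x$ be a joint reduction of $\bI$, and let $\fq\subset\core(\bI)$ be an $\m$-primary ideal. Then
\[
\core(\bI)=(x_1^{n+1},\ldots,x_d^{n+1}):\fa^n\qquad\text{for every } n\ge\lambda((x)/\fq).
\]
\end{proposition}

\begin{proof}
One containment is part of Theorem~\ref{formula}.b. Let $w$ belong to the colon ideal, fix $y\in I_1\times\cdots\times I_d$, and use the notation of Proposition~\ref{pencil}. It suffices to show that $w\in(\xi)T_{M_0}$. We have $\fq\subset(\xi)T_{M_0}$ by that proposition.

Choose a coefficient field of $R/\fq$, and consider the $k[t]$-module $Q=(R/\fq)[t]/(\xi)$. It has a presentation matrix $\Phi$ with $\lambda(R/\fq)$ rows and entries of degree at most one. The localization $Q_{(t)}=T_{M_0}/(\xi)$ is Cohen--Macaulay of dimension $d$. Hence it is free over $k[t]_{(t)}$, of rank $\lambda(R/(x))$. Over this local ring, $\Phi$ is therefore equivalent to an identity matrix of size $\rho=\lambda((x)/\fq)$ bordered by zeros.

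Append to $\Phi$ the constant column that represents $w$. The minors of size $\rho+1$ of the new matrix are polynomials of degree at most $\rho$. In $k[t]_{(t)}$ they generate the same ideal as the coordinates of $w$ in $Q_{(t)}$.

The ideals $\fx_a:\bI^a$ decrease with $a$, so $wy^a\in\fx_a$ whenever all $a_i\le n$. By \eqref{trunc}, $w\in(t)^{n+1}Q_{(t)}$. Thus the minors vanish to order at least $n+1>\rho$ at the origin, and so they are zero. Hence $w=0$ in $Q_{(t)}$.
\end{proof}

By Corollary~\ref{general} one may always take $\fq=\fa^{r+1}$, with $r$ as in \eqref{jr}. If $R$ is excellent and regular of dimension at least two, Theorem~\ref{BS} allows $\fq=\fa$, or the larger ideal $\fq=\fb_1+\cdots+\fb_d$.

\end{document}
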